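\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{{\mathbb P}^1}
\newcommand{\cO}{\mathcal O}
\newcommand{\T}{\mathbf T}
\newcommand{\FF}{\mathbb F}
\newcommand{\VV}{\mathbb V}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\CC}{\mathsf C}
\newcommand{\bA}{\mathsf A}
\newcommand{\bK}{\mathsf K}
\newcommand{\bS}{\mathsf S}
\newcommand{\bW}{\mathsf W}
\newcommand{\bw}{\mathsf w}
\newcommand{\pt}{\mathsf p}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hilb}{Hilb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title[Rationality from integrality]{Descendents on local curves:\\ Rationality from integrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
We give a short proof of the theorem of Pandharipande and Pixton that the
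stable pairs descendent series of local curves are rational. The proof
covers all genera, relative conditions, odd classes, and the capped 1-leg
vertex with its 3-torus. Over $\Pp$, the absolute series have integer
coefficients after clearing a fixed denominator. Euler's beta integral
bounds them on the unit disc, and Parseval's identity then forces
rationality. The remaining cases follow by localization, degeneration, and
linear algebra. The conjectured denominators are obtained at the same time.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Descendents}
Let $C$ be a nonsingular projective curve of genus $g$ over $\C$, and let
$N$ be the total space of a sum of line bundles
$$L_1\oplus L_2\rightarrow C$$
of degrees $k_1$ and $k_2$. The torus $T=(\C^*)^2$ scales the summands with
weights\footnote{The signs chosen for the equivariant parameters do not
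affect the results.} $s_1$ and $s_2$. We fix a degree $d>0$ throughout.

A stable pair $\cO_N\to F$ consists of a pure 1-dimensional sheaf with proper
support and a section with finite cokernel \cite{pt}. Write $P_n(N,d)$ for
the moduli space of pairs with $\chi(F)=n$ and $[F]=d[C]$, and $\FF$ for the
universal sheaf. The descendent $\tau_i(\gamma)$ of a class
$\gamma\in H^*(C,\Z)$ is obtained by integrating
$\gamma\cdot\ch_{2+i}(\FF)$ along $N$. For a product
$D=\prod_j\tau_{i_j}(\gamma_j)$, let
$$\ZZ^N_d(D)^T=\sum_n q^n\int_{[P_n(N,d)]^{vir}}D\ \in\Q(s_1,s_2)((q)),$$
where the integrals are $T$-equivariant residues. Set
$$\Delta=\prod_{r=1}^d\big(1-(-q)^r\big),\qquad
R=\Q(s_1,s_2)[q^{\pm1},\Delta^{-1}].$$
Laurent expansion at $q=0$ embeds $R$ in $\Q(s_1,s_2)((q))$.

\begin{thm}\label{absolute}
Every descendent series $\ZZ^N_d(D)^T$ lies in $R$.
\end{thm}

\subsection{Relative local curves}
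Let $S\subset N$ be the union of the fibers over distinct points
$p_1,\dots,p_r\in C$. The relative moduli space has boundary maps
$$\epsilon_i\colon P_n(N/S,d)\to\Hilb(\C^2,d).$$
The ring $H=H^*_T(\Hilb(\C^2,d),\Q)$ is free over $\Q[s_1,s_2]$ on the
Nakajima classes $\CC_\eta$, indexed by the partitions of $d$. Let
$$\ZZ^{N/S}_{d,\eta^1,\dots,\eta^r}(D)^T=
\sum_nq^n\int_{[P_n(N/S,d)]^{vir}}D\,\prod_{i=1}^r\epsilon_i^*\CC_{\eta^i}.$$

\begin{thm}\label{relative}
Every descendent series $\ZZ^{N/S}_{d,\eta^1,\dots,\eta^r}(D)^T$ lies in $R$.
\end{thm}

\subsection{The capped vertex}
The \emph{cap} is $\Pp\times\C^2$ relative to the fiber over $\infty$.
Rotation of $\Pp$, with tangent weights $-s_3$ at $0$ and $s_3$ at $\infty$,
enlarges $T$ to a 3-torus $\T$. We now allow descendents of classes in
$H^*_\T(\Pp,\Z)$ and take $\T$-equivariant residues.

\begin{thm}\label{cap}
Every descendent series $\ZZ^{\mathsf{cap}}_{d,\eta}(D)^\T$ lies in $R[s_3]$.
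\end{thm}

\subsection{Earlier work}
The rationality of these three kinds of series is due to Pandharipande and
Pixton \cite[Theorems 1--3]{PP}. Their proof rests on a cancellation of poles
in the vertex at $s_3=(s_1+s_2)/a$. It also uses the rationality of the
theory without descendents \cite{moop,mpt,lcdt}, the rubber calculus, and the
treatment of odd classes in \cite{vir}. The denominators stated above are
Conjecture 3 of \cite{PP}, proven there for even classes.

Parts of the result have since been proven in other ways. The
$T$-equivariant stationary case is treated in \cite{PPstat}. Smirnov
\cite{smirnov} proves the rationality of the capped vertex with descendents
at $0$, in $K$-theory, using instanton moduli of higher rank and their
quantum difference equation; see also \cite{AO,zhu}. Schimpf \cite{schimpf}
evaluates the absolute series in terms of Bethe roots and deduces Theorem
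\ref{absolute}, with its denominators, and a functional equation. For
superpositive classes on projective 3-folds, Anderson and Joyce \cite{AJ}
prove rationality by wall-crossing.

Our proof uses no earlier rationality result, quantum differential or
difference equation, or Bethe ansatz. From the theory of stable pairs, we need
only deformation invariance and the localization and degeneration formulas.
We do not recover the closed formulas of \cite{schimpf,smirnov}.

\subsection{Plan of the paper}
A power series with integer coefficients which is bounded on the unit disc is
a polynomial. After the preliminaries of Section \ref{prelim}, we apply this
observation, which goes back to Fatou \cite{fatou}, to the absolute theory
over $\Pp$ in Section \ref{line}. Okounkov \cite[Section 4.1.4]{takagi} has
already suggested integrality and analysis on the unit disc as a reason for
rationality. His argument is heuristic and assumes an analytic form of the
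GW/DT correspondence. We obtain the analytic input directly from the vertex
in Proposition \ref{tame}.

In Section \ref{capsec}, the cap is recovered from the absolute theory by a
Gauss factorization and a Birkhoff factorization. Theorems \ref{absolute} and
\ref{relative} are deduced in Section \ref{curves}. Other borrowed ideas are
credited where they appear.

\section{Stable pairs on local curves}\label{prelim}

\subsection{The tautological bundle}
Let $\pi\colon\mathcal C\to P_n(N/S,d)$ be the universal curve, where $S$ may
be empty. A fiber of $\pi$ is a copy of $C$ with chains of rational curves
attached at the $p_i$. We pull back classes and bundles from $C$ to
$\mathcal C$ without changing notation. The universal 3-fold is the total
space of $L_1\oplus L_2$ over $\mathcal C$, with projection $\rho$.

The support of $\FF$ is finite over $\mathcal C$. By purity, and by
transversality at the nodes,
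$$\VV=\rho_*\FF$$
is a vector bundle of rank $d$. The fiber coordinates act by commuting maps
$y_i\colon\VV\to\VV\otimes L_i$, and the associated Koszul resolution gives
\begin{equation}\label{koszul}
[\FF]=\rho^*\big(\VV\,(1-L_1^{-1})(1-L_2^{-1})\big).
\end{equation}

Let $\Lambda$ be the ring of symmetric polynomials over $\Z$ in $d$
variables. Evaluating $f\in\Lambda$ on the Chern roots of $\VV$, we define
$$\sigma_f(\gamma)=\pi_*\big(\gamma\cdot f(\VV)\big).$$
The notation is extended linearly over $\Q$ and the equivariant parameters.
By \eqref{koszul} and localization to the zero section,
$$\rho_*\ch(\FF)=\ch(\VV)\prod_{i=1}^2\frac{1-e^{-c_1(L_i)}}{c_1(L_i)}.$$
Hence $\tau_i(\gamma)$ is a linear combination of classes
$\sigma_f(\gamma')$, with coefficients polynomial in the equivariant
parameters. From now on, an \emph{insertion} $D$ is any product of classes
$\sigma_f(\gamma)$. We will prove the three Theorems for all insertions.

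\subsection{Properness}
The characteristic polynomials of $y_1$ and $y_2$ define an equivariant map
\begin{equation}\label{hitchin}
P_n(N/S,d)\to B=\bigoplus_{i=1}^2\bigoplus_{j=1}^dH^0(C,L_i^{j}).
\end{equation}
The vector space $B$ does not depend on $n$. For the cap, essentially the same
map is used in \cite[Section 3.2]{PP}.

\begin{lem}\label{proper}
The map \eqref{hitchin} is proper.
\end{lem}

\begin{proof}
Let $\overline N$ be the fiberwise projective completion of $N$. Let
$Y\subset N\times B$ be the locus where each fiber coordinate is a root of
the corresponding monic polynomial. Since $Y$ is finite over $C\times B$, it
is closed in $\overline N\times B$. Consider a family of pairs over a
punctured disc whose image in $B$ has a limit. After base change, the family
has a limit in the proper moduli space of relative pairs on $\overline N$.
By the Cayley--Hamilton theorem and flatness, the support of the limit maps
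to $Y$, so it avoids $\overline N\setminus N$.
\end{proof}

The residue of a class on $P_n(N/S,d)$ is therefore its push-forward to $B$,
which is a polynomial in the equivariant parameters, divided by the Euler
class $e(B)$.

For the cap, \eqref{hitchin} factors through the boundary map to
$\Hilb(\C^2,d)$, so the boundary map is proper. The same proof applies to the
boundary maps of the rubber spaces of Section \ref{caploc}.

\subsection{Degeneration}\label{degen}
We recall three standard facts about $H$, see \cite{ES,lehn,nak}. The class
$\CC_\eta$ has complex degree $d-\ell(\eta)$. The $\CC_\eta$ are orthogonal
for the residue pairing, with norms
$$\mathsf g_\eta=(\CC_\eta,\CC_\eta)\neq0.$$
Finally, $H$ is generated over $\Q[s_1,s_2]$ by the Chern classes of the
tautological rank $d$ bundle $\mathcal V$. We fix homogeneous elements
$$c_\eta\in\Lambda\otimes\Q[s_1,s_2],\qquad c_\eta(\mathcal V)=\CC_\eta.$$

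Suppose $C$ degenerates to a nodal curve with nonsingular components, and
the bundles $L_i$ and the classes $\gamma$ occurring in $D$ extend over the
family. The degeneration formula \cite{liwu,mpt} computes $\ZZ^N_d(D)$ as
follows. Distribute the factors of $D$ among the components, restricting the
classes $\gamma$. Multiply the series of the components relative to the
nodes, inserting
$$q^{-d}\sum_\eta\mathsf g_\eta^{-1}\,\CC_\eta\otimes\CC_\eta$$
at each node. Then sum over all distributions, with the usual signs for odd
classes. The formula comes from an identity of virtual classes. It applies to
the $\sigma_f(\gamma)$ since $\VV$ restricts to the tautological bundle of
each component. It holds $\T$-equivariantly when $\T$ acts on the fibers of
the family.

\section{The absolute theory over $\Pp$}\label{line}

\subsection{Overview}
Let $C=\Pp$, with $k_1$ and $k_2$ arbitrary. We lift the rotation to $N$ so
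that the weights $(a_1,a_2,z)$ of $L_1$, $L_2$, and the tangent line of $\Pp$
are
$$(s_1,s_2,-s_3)\ \text{ at }0,\qquad
(s_1+k_1s_3,\ s_2+k_2s_3,\ s_3)\ \text{ at }\infty.$$

\begin{prop}\label{main}
Let $D$ be a product of classes $\sigma_f(\gamma)$ with $f\in\Lambda$
homogeneous and $\gamma\in\{1,[0],[\infty]\}$. Then
$$e(B)\cdot\ZZ^N_d(D)^\T\in\Z[s_1,s_2,s_3][q^{\pm1},\Delta^{-1}].$$
\end{prop}

Each weight of $B$ has the form $js_i+ms_3$ with $j>0$. We may therefore set
$s_3=0$, and Theorem \ref{absolute} in genus 0 follows.

\subsection{Fixed points}
View a partition $\mu$ of $d$ as a Young diagram of boxes
$b=(i,j)\in\Z_{\ge0}^2$. A \emph{filling} of $\mu$ is a function
$h\colon\mu\to\Z_{\geq0}$ which is weakly increasing in $i$ and in $j$. Let
$|h|=\sum_b h_b$. By \cite[Sections 2 and 3]{pt2}, the $\T$-fixed pairs on
$N$ are isolated reduced points, indexed by a partition $\mu$ and two
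fillings $h,h'$, with
$$V=\rho_*F=\bigoplus_{b=(i,j)\in\mu}
L_1^{-i}L_2^{-j}\big(h_b[0]+h'_b[\infty]\big).$$
The virtual tangent space is $\chi(\cO,F)+\chi(F,\cO)-\chi(F,F)$. By
\eqref{koszul} and Serre duality, it equals
\begin{equation}\label{tvir}
\mathcal T=\chi\big(\Pp,\ Q+Q^\vee L_1L_2\big),\qquad
Q=V+(L_1-1)\,V\,V^\vee.
\end{equation}

The zero weight does not occur in $\mathcal T$. Indeed, the $T$-invariant
part of $Q+Q^\vee L_1L_2$ is a signed sum of bundles $\cO(E)$ with $E\geq 0$,
and each $\chi(\cO(E))$ contains the zero weight once. The sum has rank 0,
since the general fiber of $Q+Q^\vee L_1L_2$ is the tangent space $T_\mu$ of
$\Hilb(\C^2,d)$ at the isolated fixed point $\mu$.

\subsection{The vertex}
We write the vertex of \cite{pt2} in the hypergeometric form familiar from
quasimap theory \cite{AO,smirnov}. We work at $0$; the point $\infty$ is
treated identically. Let
$$\hbar=a_1+a_2,\qquad x_{(i,j)}=-ia_1-ja_2.$$
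The class $Q$ is a sum of terms $\varepsilon\, L(m[0])$, where $L$ is a line
bundle of weight $w$ at $0$ and $(\varepsilon,w,m)$ runs through the list
\begin{equation}\label{list}
\begin{array}{ll}
(+1,\ x_b,\ h_b),& b\in\mu,\\[2pt]
(+1,\ x_b-x_{b'}+a_1,\ h_b-h_{b'}),\quad& b,b'\in\mu,\\[2pt]
(-1,\ x_b-x_{b'},\ h_b-h_{b'}),& b,b'\in\mu.
\end{array}
\end{equation}
Only the entries $m$ depend on $h$, and their sum is $|h|$.

For $m\geq0$, twisting by $m[0]$ adds the weights $w+z,\dots,w+mz$ to
$\chi(L)$. The opposite twist removes the weights
$\hbar-w,\dots,\hbar-w-(m-1)z$ from $\chi(L^\vee L_1L_2)$. We therefore put
$$[w]_m=\prod_{k=0}^{m-1}\frac{\hbar-w-kz}{w+(k+1)z},\qquad
[w]_{-m}=[\hbar-w]_m\qquad(m\geq0),$$
omitting any linear form which is identically zero. Since $\mathcal T$ never
contains the zero weight, the omitted forms cancel in \eqref{tvir}. Hence the
filling $h$ multiplies $1/e(\mathcal T)$ by
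$$\bw_h=\prod_{(\varepsilon,w,m)}[w]_m^{\,\varepsilon}.$$
The vertex with descendent $f$ is
$$\bW_\mu(f)=\sum_hq^{|h|}\,\bw_h\,f\big((x_b+h_bz)_{b\in\mu}\big).$$
Virtual localization \cite{GraberP} gives
\begin{equation}\label{absloc}
\ZZ^N_d\big(\sigma_f([0])\,\sigma_{f'}([\infty])\big)^\T=
\sum_{|\mu|=d}\frac{q^{n_\mu}}{e_\mu}\,\bW_\mu(f)\,\bW'_\mu(f').
\end{equation}
Here $\bW'$ is formed with the weights at $\infty$, while $n_\mu$ and $e_\mu$
are the values of $\chi(F)$ and $e(\mathcal T)$ for $h=h'=0$.

\subsection{Growth on the unit disc}
Call a series in $\C((q))$ \emph{tame} if its product with some power of
$q\Delta$ is the Taylor series of a bounded holomorphic function on $|q|<1$.
The tame series form a $\C$-algebra.

\begin{prop}\label{tame}
If $a_1,a_2,z$ are specialized to real numbers which are linearly independent
over $\Q$, then $\bW_\mu(f)$ is tame.
\end{prop}

\begin{proof}
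Given $w$, put $\alpha=(w-\hbar)/z$ and $\beta=1+w/z$. If $M\geq 1$ is an
integer with $M+\alpha>0$ and $M+\beta>0$, then
\begin{equation}\label{gamma}
[w]_m=c\,(-1)^m\,\frac{\Gamma(m+\alpha)}{\Gamma(m+\beta)}\qquad(m\geq M)
\end{equation}
for a constant $c\ne0$. Fix one $M$ which works for all the $w$ in
\eqref{list} and all the $\hbar-w$.

We first divide the fillings into finitely many orthants. Considering the
sets $\{h\geq k\}$, we write each filling uniquely as
$$h=\sum_r m_r\,1_{U_r},\qquad
\mu\supseteq U_1\supsetneq U_2\supsetneq\cdots,\qquad m_r\geq1,$$
where the $U_r$ are nonempty and the $\mu\setminus U_r$ are Young diagrams.
Conversely, every such sum is a filling. Sort the fillings according to the
chain $(U_r)$ and the numbers $\min(m_r,M)$. There are finitely many classes,
so it is enough to sum over one of them. The class is freely parameterized by
the integers $n_r=m_r-M\geq0$, where $r$ now runs over the indices with
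$m_r\geq M$.

Since the $U_r$ are nested, each entry $m$ of \eqref{list} is, up to a fixed
sign, the sum of a fixed subset of the coefficients of $h$. Either $m$ is
constant on the class, or $|m|$ is a constant $\geq M$ plus a sum of some of
the $n_r$. In the second case, \eqref{gamma} applies. The signs $(-1)^m$
multiply to $(-1)^{|h|}$, and inverting \eqref{gamma} exchanges $\alpha$ and
$\beta$. Up to a fixed power of $q$, the sum over the class is therefore
\begin{equation}\label{class}
\sum_{\mathbf n\geq0}P(\mathbf n)\,\prod_r(-q)^{|U_r|\,n_r}\,
\prod_j\frac{\Gamma(\ell_j(\mathbf n)+\alpha_j)}
{\Gamma(\ell_j(\mathbf n)+\beta_j)},
\end{equation}
where $P$ is a polynomial, each $\ell_j$ is a sum of some of the $n_r$, and
$\alpha_j,\beta_j>0$. Raising $\beta_j$ by 1 is compensated by a linear
factor in $P$, so we may assume $\beta_j>\alpha_j$.

Next, we substitute Euler's integral
$$\frac{\Gamma(\ell+\alpha)}{\Gamma(\ell+\beta)}=
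\frac1{\Gamma(\beta-\alpha)}\int_0^1t^{\ell}\cdot
t^{\alpha-1}(1-t)^{\beta-\alpha-1}\,dt$$
for each $j$. The series \eqref{class} converges absolutely for $|q|<1$, and
it equals the integral, against a finite measure on a cube, of
$$\sum_{\mathbf n\geq0}P(\mathbf n)\prod_r v_r^{\,n_r}
=\frac{\widetilde P(\mathbf v)}{\prod_r(1-v_r)^\kappa},\qquad
v_r=u_r\,(-q)^{|U_r|}.$$
Here $\widetilde P$ is a polynomial, $\kappa\geq0$ is an integer, and
$u_r\in[0,1]$ is a product of some of the integration variables. For
$|\zeta|\leq1$ and $u\in[0,1]$, we have
$$|1-\zeta|\leq|1-u\zeta|+(1-u)\leq2\,|1-u\zeta|.$$
The $|U_r|$ are distinct integers between 1 and $d$. After multiplication by
$\Delta^\kappa$, the integrand is thus bounded uniformly on the cube and on
the disc $|q|<1$.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
The absolute moduli space $P_n(N,d)$ is a scheme, so
$D\cap[P_n(N,d)]^{vir}$ is an equivariant Chow class with integer
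coefficients. By Lemma \ref{proper}, it has a push-forward in
$$A^\T_*(B)=\Z[s_1,s_2,s_3]\cdot[B].$$
The push-forward is homogeneous, and its degree is independent of $n$ since
the virtual dimension is $d(2+k_1+k_2)$. Hence
$$e(B)\cdot\ZZ^N_d(D)^\T=\sum_{\mathfrak m}\mathfrak m(s_1,s_2,s_3)\,
Z_{\mathfrak m}(q),\qquad Z_{\mathfrak m}\in\Z((q)),$$
where the sum is over \emph{finitely many} monomials $\mathfrak m$.

The classes $\sigma_f([0])$ and $\sigma_f([\infty])$ are multiplicative in
$f$, and
\begin{equation}\label{one}
\sigma_f(1)=\frac{\sigma_f([\infty])-\sigma_f([0])}{s_3}.
\end{equation}
By \eqref{absloc} and Proposition \ref{tame}, the series
$e(B)\cdot\ZZ^N_d(D)^\T$ is tame at every real triple $(s_1,s_2,s_3)$ which
is linearly independent over $\Q$. Such triples are dense in $\mathbb R^3$, so
the monomials $\mathfrak m$ are linearly independent as functions on them.
Each $Z_{\mathfrak m}$ is then a linear combination of finitely many tame
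specializations, and is tame.

For large $\kappa$, the series
$(q\Delta)^\kappa Z_{\mathfrak m}=\sum_{n\geq0}b_nq^n$ is bounded on the
unit disc by a constant $A$. By Parseval's identity,
$$\sum_n b_n^2\,t^{2n}\leq A^2\qquad(0<t<1),$$
so $\sum_n b_n^2\leq A^2$. The $b_n$ are integers, and only finitely many can
be nonzero. \qed

\section{The capped vertex}\label{capsec}

\subsection{Overview}
The relative moduli spaces are stacks, so the integrality used above is not
available for them. We will instead solve for the cap in terms of the
absolute theory.

Let $N=\Pp\times\C^2$, so $\hbar=s_1+s_2$. Let $N_\infty$ be the fiber over
$\infty$. Since the boundary map $\epsilon$ is proper, we can define
$$\bK(D)=\sum_{n\geq d}q^{n-d}\,\epsilon_*\big(D\cap
[P_n(N/N_\infty,d)]^{vir}\big)\ \in H[s_3][[q]].$$
Then
$\ZZ^{\mathsf{cap}}_{d,\eta}(D)^\T=q^d\,(\bK(D),\CC_\eta)$, and we must show
$\bK(D)\in H\otimes R[s_3]$.

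We abbreviate $\bK(\sigma_f([0]))$ by $\bK(f)$. The symbol $\bK$ alone denotes
the operator
$$\bK\,\CC_\eta=\bK(c_\eta)=\sum_\nu\bK_{\nu\eta}\,\CC_\nu.$$

\subsection{Localization}\label{caploc}
A $\T$-fixed pair on the cap consists of a fixed pair $(\mu,h,0)$ on $N$,
possibly joined over $\infty$ to a pair on a chain of bubbles. The pairs on
the chain, taken up to scaling of the bubbles, form the \emph{rubber} space
$P_n^\sim$, where $n>d$. The rubber has boundary maps $\epsilon_0$ and
$\epsilon_\infty$, and a cotangent line class $\psi$ at the attaching point.
The third factor of $\T$ acts trivially on it.

Smoothing the attaching node contributes $1/(s_3-\psi)$. The class
$\sigma_f([\infty])$ restricts to
$\epsilon_0^*f(\mathcal V)+s_3\,\sigma_f(1)$, where the two terms come from
$\Pp$ and from the chain. Let $(f_i)_{i\in I}$ be a finite family in
$\Lambda$. The relative localization formula \cite{GraberP,GV}, in the form
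used in \cite{moop,lcdt,PP}, reads
\begin{equation}\label{relloc}
\bK\Big(\sigma_f([0])\prod_{i\in I}\frac{\sigma_{f_i}([\infty])}{s_3}\Big)
=\bS_I\,\bW(f),\qquad
\bW(f)=\sum_{|\mu|=d}\bW_\mu(f)\,\frac{[\mu]}{e(T_\mu)},
\end{equation}
where $[\mu]\in H$ is the class of the fixed point and
\begin{multline*}
\bS_I\,\xi=\xi\prod_{i\in I}\frac{f_i(\mathcal V)}{s_3}\\
+\sum_{n>d}q^{n-d}\,\epsilon_{\infty*}\left(\frac{\epsilon_0^*\xi}{s_3-\psi}
\prod_{i\in I}\Big(\sigma_{f_i}(1)+\frac{\epsilon_0^*f_i(\mathcal V)}{s_3}\Big)
\cap[P_n^\sim]^{vir}\right).
\end{multline*}

We expand every $q$-coefficient in powers of $s_3^{-1}$. Since
$\epsilon_\infty$ is proper, $\bS_I\in\operatorname{End}(H)[[s_3^{-1},q]]$.
The only other property of the rubber which we need is visible in the
formula:
\begin{equation}\label{decay}
\bS_\emptyset=1+O(s_3^{-1}),\qquad
\bS_I=O(s_3^{-1})\ \text{ for }I\ne\emptyset.
\end{equation}

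\subsection{Triangularity}
The next two Lemmas are versions of known results, see
\cite{MNOP2,mpt,lcdt} and \cite[Section 9.4]{PP}. Both have short direct
proofs in our setting.

\begin{lem}\label{divisible}
If $h\neq0$, then $\bw_h$ vanishes along $\hbar=0$.
\end{lem}

\begin{proof}
We count with signs the linear forms in $\bw_h$ which are multiples of
$\hbar$. The omitted zero forms may be included, since they cancel. Such a
form occurs in $[w]_m$ exactly when $w\in\Z\hbar$ and $m\neq0$, and then it
occurs once, in the numerator. The order of vanishing is thus the sum of the
signs $\varepsilon$ in \eqref{list} with $w\in\Z\hbar$ and $m\neq0$.

For $U\subset\mu$, let $u_\delta$ be the number of boxes of $U$ with
$i-j=\delta$, and let
$$\theta(U)=\sum_\delta(u_\delta^2-u_\delta u_{\delta+1})
=\frac12\sum_\delta(u_\delta-u_{\delta+1})^2.$$
If $U$ is a Young diagram, then $u_\delta$ rises to $u_0$ and falls back to 0
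in steps of at most 1, so $\theta(U)=u_0$.

The sum of all the $\varepsilon$ with $w\in\Z\hbar$ is $u_0-\theta(U)$ for
$U=\mu$, which is 0. Among these terms, those with $m=0$ come from the level
sets of $h$. The Young diagram $h^{-1}(0)$ again contributes 0, and
$h^{-1}(k)$ contributes $-\theta(h^{-1}(k))$ for $k>0$. The order of vanishing
is therefore $\sum_{k>0}\theta(h^{-1}(k))>0$.
\end{proof}

Order the partitions of $d$ so that their lengths weakly decrease.

\begin{lem}\label{triangular}
The matrix $(\bK_{\nu\eta})$ is upper triangular with diagonal entries $1$.
\end{lem}

\begin{proof}
The virtual dimension of the cap is $2d=\dim\Hilb(\C^2,d)$. Hence the
$q$-coefficients of $\bK_{\nu\eta}$ are homogeneous polynomials in
$s_1,s_2,s_3$ of degree $\ell(\nu)-\ell(\eta)$. They vanish if
$\ell(\nu)<\ell(\eta)$. If $\ell(\nu)=\ell(\eta)$, they are constants and can
be computed at $\hbar=0$.

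At $\hbar=0$, the weights of $T_\mu$ are $\pm s_1$ times the hook lengths of
$\mu$, and are nonzero. By Lemma \ref{divisible}, $\bW(c_\eta)$ specializes to
$c_\eta(\mathcal V)=\CC_\eta$. Then \eqref{relloc} and \eqref{decay} give
$\bK_{\nu\eta}|_{\hbar=0}=\delta_{\nu\eta}+O(s_3^{-1})$. So
$\bK_{\nu\eta}=\delta_{\nu\eta}$ when the lengths agree.
\end{proof}

\subsection{Descendents at $0$}

\begin{prop}\label{zero}
The matrices $\bK$ and $\bK^{-1}$ have entries in $R[s_3]$, and
$\bK(f)\in H\otimes R[s_3]$ for every $f\in\Lambda$.
\end{prop}

\begin{proof}
Degenerate $N$ equivariantly to two caps, one containing $0$ and the other
containing $\infty$. With a bar denoting $s_3\mapsto-s_3$, we obtain
\begin{equation}\label{gram}
\big(\bK(f),\overline{\bK(f')}\big)=
q^{-d}\,\ZZ^N_d\big(\sigma_f([0])\,\sigma_{f'}([\infty])\big)^\T.
\end{equation}
Here $e(B)=(d!)^2(s_1s_2)^d$, so \eqref{gram} lies in $R[s_3]$ by Proposition
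\ref{main}.

For $f=c_\eta$ and $f'=c_\nu$, Lemma \ref{triangular} shows that the left side
of \eqref{gram} is
$$\mathsf g_\eta\,\overline{\bK}_{\eta\nu}+
\sum_{\lambda<\eta}\mathsf g_\lambda\,\bK_{\lambda\eta}\,
\overline{\bK}_{\lambda\nu}.$$
By induction on the row $\eta$, all the $\bK_{\eta\nu}$ lie in $R[s_3]$. So do
the entries of $\bK^{-1}$, since $\det\bK=1$. The vectors
$\overline{\bK(c_\nu)}$ thus form a basis of $H\otimes R[s_3]$. Taking
$f'=c_\nu$ in \eqref{gram} now proves the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{cap}}
The descendents of $[\infty]$ are found by separating the negative powers of
$s_3$, as in the Birkhoff factorization of Coates and Givental \cite{CG}. Let
$\bA_I=\bS_I\,\bS_\emptyset^{-1}$. By \eqref{relloc},
\begin{equation}\label{AI}
\bK\Big(\sigma_f([0])\prod_{i\in I}\frac{\sigma_{f_i}([\infty])}{s_3}\Big)
=\bA_I\,\bK(f).
\end{equation}
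We prove by induction on $|I|$ that $\bA_I$ has entries in $R[s_3^{\pm1}]$.
The base case is $\bA_\emptyset=1$.

Let $I\ne\emptyset$. On the cap, \eqref{one} still holds and $\sigma_f([0])$
is still multiplicative in $f$. Therefore
$$\bK\Big(\sigma_f([0])\prod_{i\in I}\sigma_{f_i}(1)\Big)=
\sum_{J\subseteq I}(-s_3)^{|J|-|I|}\,\bA_J\,
\bK\Big(f\prod_{i\in I\setminus J}f_i\Big).$$
Letting $f$ run through the $c_\eta$ and isolating the term $J=I$, we obtain
a matrix equation
$$\mathsf X=\bA_I\,\bK+\mathsf Y.$$
The $q$-coefficients of $\mathsf X$ are polynomial in $s_3$. The entries of
$\mathsf Y$ lie in $R[s_3^{\pm1}]$ by induction and Proposition \ref{zero}.
In the equation
$$\bA_I=\mathsf X\,\bK^{-1}-\mathsf Y\,\bK^{-1},$$
the left side has only negative powers of $s_3$ by \eqref{decay}, while
$\mathsf X\,\bK^{-1}$ has none. So $\bA_I$ is the part of
$-\mathsf Y\,\bK^{-1}$ with negative powers of $s_3$, and the induction is
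complete.

The classes $[0]$ and $[\infty]$ span $H^*_\T(\Pp)$ once $s_3$ is inverted. By
\eqref{AI} and Proposition \ref{zero}, every $\bK(D)$ lies in
$H\otimes R[s_3^{\pm1}]$. Since $\bK(D)$ has no negative powers of $s_3$, it
lies in $H\otimes R[s_3]$. \qed

\section{Curves of arbitrary genus}\label{curves}

\subsection{Relative conditions}
We now work $T$-equivariantly and set $s_3=0$ in the results of Section
\ref{capsec}. Let $\pt\in H^2(C,\Z)$ be the point class. As in
\cite{lcdt,PP}, relative conditions can be exchanged for descendents of
$\pt$.

\begin{lem}\label{trade}
If $\ZZ^N_d(D)^T\in R$ for all insertions $D$, then
$\ZZ^{N/S}_{d,\eta^1,\dots,\eta^r}(D)^T\in R$ for all $S$, $\eta^i$, and $D$.
\end{lem}

\begin{proof}
Extend the relative series to a multilinear function
$\ZZ(D\,|\,\xi_1,\dots,\xi_r)$ of classes $\xi_i\in H\otimes R$. We use
induction on the number of factors of $D$.

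Blow up the points $(p_i,0)$ of $C\times\mathbb A^1$, and pull back $N$ and
the classes occurring in $D$ from $C$. The special fiber is $N$ with a cap
attached at each $p_i$. Add insertions $\sigma_{c_{\eta^i}}(\pt)$, with the
$i$-th point specializing to the $i$-th cap. The degeneration formula gives
$$\ZZ^N_d\Big(D\prod_{i=1}^r\sigma_{c_{\eta^i}}(\pt)\Big)^T=
\ZZ\big(D\,\big|\,\bK\,\CC_{\eta^1},\dots,\bK\,\CC_{\eta^r}\big)+\cdots.$$
In each omitted term, some factor of $D$ moves to a cap. Such a term has the
form $\ZZ(D'\,|\,\xi_1,\dots,\xi_r)$, where $D'$ has fewer factors and
$\xi_i\in H\otimes R$ by Theorem \ref{cap}. It lies in $R$ by induction, and
hence so does the term displayed on the right. Since $\bK$ is invertible over
$R$, the Lemma follows.
\end{proof}

\subsection{Even classes}

\begin{lem}\label{even}
If $D$ is a product of classes $\sigma_f(1)$ and $\sigma_f(\pt)$, then
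$\ZZ^N_d(D)^T\in R$.
\end{lem}

\begin{proof}
By deformation invariance, the series depends on $N$ only through $g$, $k_1$,
and $k_2$. We may therefore take $C$ to be a smoothing of two copies of $\Pp$
meeting at $g+1$ points, with $L_i=\cO(k_i\,p)$ for a section $p$ of the
family. The degeneration formula expresses $\ZZ^N_d(D)^T$ as a polynomial
over $R$ in relative series of genus 0. These lie in $R$ by Proposition
\ref{main} and Lemma \ref{trade}.
\end{proof}

\subsection{Proof of Theorems \ref{absolute} and \ref{relative}}
By Lemma \ref{trade}, it remains to treat odd classes in the absolute theory.
Monodromy is used for this purpose in \cite{vir,PP}. We combine it with
invariant theory, as Arg\"uz, Bousseau, Pandharipande, and Zvonkine
\cite{ABPZ} do for the primitive cohomology of complete intersections.

Let $\alpha_i,\beta_i$ be a symplectic basis of $H^1=H^1(C,\Q)$, and let
$$\omega=\sum_{i=1}^g(\alpha_i\otimes\beta_i-\beta_i\otimes\alpha_i).$$
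The classes $\sigma_f(\gamma)$ are the K\"unneth components of $f(\VV)$ on
$C\times P_n(N,d)$. Integrating $f(\VV)f'(\VV)$ over $C$ gives
\begin{multline}\label{contract}
\pm\sum_{i=1}^g\big(\sigma_f(\alpha_i)\,\sigma_{f'}(\beta_i)-
\sigma_f(\beta_i)\,\sigma_{f'}(\alpha_i)\big)\\
=\sigma_{ff'}(1)-\sigma_f(1)\,\sigma_{f'}(\pt)-\sigma_f(\pt)\,\sigma_{f'}(1).
\end{multline}

Fix an insertion $D$ as in Lemma \ref{even} and $f_1,\dots,f_m\in\Lambda$.
Consider the linear map
$$\Phi(\gamma_1\otimes\dots\otimes\gamma_m)=
\ZZ^N_d\big(D\,\sigma_{f_1}(\gamma_1)\cdots\sigma_{f_m}(\gamma_m)\big)^T$$
on $(H^1)^{\otimes m}$. We may assume $L_i=\cO_C(k_i\,p)$. The monodromy
group of pointed curves $(C,p)$ acting on $H^1$ is $\mathrm{Sp}(2g,\Z)$,
which is Zariski dense in $\mathrm{Sp}(2g)$. By deformation invariance, $\Phi$
is $\mathrm{Sp}(2g,\Q)$-invariant. By complete reducibility, $\Phi$ factors
through the projection onto the invariant tensors.

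According to the first fundamental theorem for the symplectic group
\cite{weyl}, the invariant tensors vanish for odd $m$ and are spanned by the
permutations of $\omega^{\otimes m/2}$ for even $m$. The value of $\Phi$ on
such a tensor lies in $R$ by \eqref{contract} and Lemma \ref{even}. Every
value of $\Phi$ is a $\Q$-linear combination of these, and so lies in $R$.
\qed

\end{document}
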